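\documentclass[preprint,showpacs,showkeys,amsmath,amssymb]{revtex4}

\begin{document}

\title{Classification of B\"{a}cklund transformations and nonlocal symmetries of Burgers equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $n^{th}$ B\"{a}cklund transformation generated by multiple residual symmetries of Burgers equation is extended to a family which we prove to be complete. We admit analytic transformations of any differential order, with any finite number of pseudopotentials and any change of the independent variables. Locally and up to a point symmetry, every such transformation that depends on its seed is given in Cole--Hopf variables by a linear relation $Q\Psi=\sum_iP_i\psi_i+h$. Here $h$ solves the heat equation, and $Q$, $P_i$ belong to the Weyl algebra of its symmetry operators. The relation is solved by quadratures with Wronskian kernels, and it also describes all nonlocal symmetries in finite prolongations. We further determine all transformations of the prolonged Burgers system that need no pseudopotential.
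\end{abstract}

\pacs{02.30.Jr,\ 02.30.Ik,\ 05.45.Yv}

\keywords{Burgers equation, residual symmetry, B\"{a}cklund transformation, Weyl algebra}

\maketitle

\section{Introduction}

Integrable equations model many phenomena in fluids, optics and plasmas, and a large part of their known solutions comes from B\"{a}cklund transformations (BTs) and Darboux transformations \cite{rog,ms}. A BT produces new solutions from a seed by solving ordinary differential equations for auxiliary variables, the pseudopotentials \cite{we,kv}. Many methods exist for finding BTs, and there are also algebraic obstructions to their existence \cite{igo}. It is harder to list all the BTs of a given equation, because neither their order nor the number of pseudopotentials is bounded in advance.

One source of BTs is the truncated Painlev\'{e} expansion \cite{wtc}. Lou \cite{lou} observed that its residue is a nonlocal symmetry, and that a sum of such residual symmetries can be localized in a prolonged system and integrated to an $n^{th}$ BT. Liu, Yu and Ren \cite{lyr} carried this out for the Burgers equation
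\begin{equation}\label{bur}
u_t+uu_x=\nu u_{xx},\qquad \nu\neq0,
\end{equation}
and wrote the resulting BT in terms of $n\times n$ determinants.

Equation \eqref{bur} is linked to the heat equation by the Cole--Hopf transformation \cite{hopf,cole}, and several classes of its transformations are understood. BTs of the classical low-order form were studied in Ref.~\cite{nc}, first-order substitutions in Ref.~\cite{nov}, and nonlocal superposition formulas in Ref.~\cite{tpt}. Linear differential substitutions between parabolic equations were described in Ref.~\cite{ts}. All local generalized symmetries are known for the heat equation \cite{kp} and for Eq.~\eqref{bur} \cite{pbp}. Nonlocal symmetries have been computed in particular prolongations \cite{kv}. In Ref.~\cite{pki}, criteria for the existence of potential symmetries were given, and those of the heat equation that involve a single potential were classified. Recently Anco \cite{anco} represented symmetries of the heat equation as operators on initial data. His examples include inverses of local symmetry operators as well as nonlinear operators.

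In this paper we classify the BTs and the nonlocal symmetries of Eq.~\eqref{bur}, and of its prolonged system, with no bound on the order and no restriction on the finitely many pseudopotentials. To our knowledge no classification of this generality has been given. The Cole--Hopf transformation does not settle the question, since the pseudopotentials may obey nonlinear equations and may enter the new dependent and independent variables in any way.

The paper is arranged as follows. In Sec.~II we localize higher residual symmetries and construct a family of BTs which contains that of Ref.~\cite{lyr}. In Sec.~III we prove the main result, Theorem 3, which says that there are no other BTs, and we deduce the classifications of nonlocal symmetries and of local transformations. Sec.~IV is a short discussion.

\section{Localization of higher residual symmetries and related B\"{a}cklund transformations}

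The prolonged system of Ref.~\cite{lyr} consists of Eq.~\eqref{bur} and the equations for $n\geq0$ singular manifolds,
\begin{equation}\label{prol}
u_t+uu_x=\nu u_{xx},\qquad \phi_{i,t}+u\phi_{i,x}=\nu\phi_{i,xx},\quad i=1,\dots,n.
\end{equation}
We call it $\mathcal B_n$ and put $\phi_0=1$. The Cole--Hopf variables are defined by
\begin{equation}\label{ch}
\psi_{0,x}=-\frac{u}{2\nu}\psi_0,\qquad \psi_{0,t}=\Big(\frac{u^2}{4\nu}-\frac{u_x}{2}\Big)\psi_0,\qquad \psi_i=\phi_i\psi_0,
\end{equation}
with $\psi_0\neq0$. They turn $\mathcal B_n$ into $n+1$ copies of the heat equation,
\begin{equation}\label{heat}
H\psi_i=0,\qquad H=D_t-\nu D^2,\quad i=0,\dots,n,
\end{equation}
where $D$ and $D_t$ are the total derivatives in $x$ and $t$. The operators
\begin{equation}
D,\qquad G=x+2\nu tD,\qquad [D,G]=1,
\end{equation}
commute with $H$. They generate the Weyl algebra $\mathcal A$, with basis $G^jD^k$ (see, e.g., \cite{kp}). For $P\in\mathcal A$, the operator $\hat P=\psi_0^{-1}P\psi_0$ is obtained by replacing $D$ with $D-u/(2\nu)$. Thus $\hat P\phi_i$ is local in $u,\phi_i$ and satisfies the same linear equation as $\phi_i$. Its $x$-derivative is therefore a symmetry of Eq.~\eqref{bur}, which we call a higher residual symmetry.

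\noindent\emph{\textbf{Theorem 1.}} Let $P_1,\dots,P_n\in\mathcal A$ and $\chi=\sum_{i=1}^n\hat P_i\phi_i$. Then
\begin{equation}\label{loc}
\sigma^u=\chi_x,\qquad \sigma^{\phi_i}=\frac{\chi\phi_i}{2\nu}
\end{equation}
is a local generalized symmetry of $\mathcal B_n$. If $\{u,\phi_i\}$ solves $\mathcal B_n$, so does its image under the corresponding finite transformation,
\begin{equation}\label{fin}
U=u-2\nu(\ln\Delta)_x,\qquad \Phi_i=\frac{\phi_i}{\Delta},\qquad \Delta=1-\frac{\epsilon\chi}{2\nu}.
\end{equation}

\emph{Proof.} The maps $\psi_0\to\psi_0-\frac{\epsilon}{2\nu}\sum_{i\geq1}P_i\psi_i$, with $\psi_1,\dots,\psi_n$ fixed, form a one-parameter group acting on solutions of Eq.~\eqref{heat}. In the variables $u,\phi_i$ they read \eqref{fin}, and differentiation at $\epsilon=0$ gives \eqref{loc}. $\square$

The $n^{th}$ BT of Ref.~\cite{lyr} is the case of constants $P_i=c_i$. Indeed, the matrix used there is $\big(\frac{\epsilon}{2\nu}c_i\sqrt{\phi_i\phi_j}\big)$ minus the identity. The first term has rank one, so the determinant equals $(-1)^n\Delta$ with $\chi=\sum_ic_i\phi_i$. The new solution $U$ is thus already given by the first BT, applied to the single function $\sum_ic_i\phi_i$.

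A larger family arises if an operator also acts on the new solution. Let $Q=\sum q_{jk}G^jD^k\neq0$ have total degree $r$ in $G,D$. Its order in $D$ is also $r$, with leading coefficient $q(t)=\sum_{j+k=r}q_{jk}(2\nu t)^j\not\equiv0$. We work where $q\neq0$. For any solution $f$ of the heat equation, consider
\begin{equation}\label{Qsys}
Q\Psi=f,\qquad H\Psi=0.
\end{equation}
For $r=0$ the solution is $\Psi=f/q$. For $r\geq1$ it is given by variation of constants.

\noindent\emph{\textbf{Theorem 2.}} The kernel of $Q$ has a basis $y_1,\dots,y_r$ with $Hy_k=0$. The system \eqref{Qsys} is compatible, and its general solution is
\begin{subequations}\label{quad}
\begin{equation}
\Psi=\sum_{k=1}^ry_kI_k,\qquad I_{k,x}=\rho_kf,\qquad I_{k,t}=\nu(\rho_kf_x-\rho_{k,x}f),
\end{equation}
\begin{equation}
\rho_k=\frac{(-1)^{r+k}W_k}{qW},\qquad
W=\begin{vmatrix}y_1&\cdots&y_r\\ \vdots&&\vdots\\ D^{r-1}y_1&\cdots&D^{r-1}y_r\end{vmatrix}.
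\end{equation}
\end{subequations}
Here $W_k$ is the minor of $W$ without the last row and the $k$th column, and $W_1=1$ if $r=1$.

\emph{Proof.} Let the column $\tilde y$ be a basis of solutions of the ordinary differential equation $Qy=0$, with $t$ as a parameter. Since $[H,Q]=0$, we have $H\tilde y=M(t)\tilde y$ for some matrix $M$. Then $y=Z\tilde y$, with $Z(t)$ invertible and $Z_t+ZM=0$, satisfies $Hy=0$. Similarly, $Q\tilde\Psi=f$ implies $H\tilde\Psi=\sum b_k(t)y_k$, so $\tilde\Psi-\sum y_k\int b_k\,{\rm d}t$ solves \eqref{Qsys}. Any two solutions differ by a constant combination of the $y_k$.

Given a solution $\Psi$, define $I_k$ by $D^j\Psi=\sum_k(D^jy_k)I_k$ for $0\leq j<r$. Cramer's rule gives $I_{k,x}=\rho_kf$. Differentiation in $t$ gives
\[
\sum_k(D^jy_k)I_{k,t}=\nu\Big(D^{j+2}\Psi-\sum_k(D^{j+2}y_k)I_k\Big),\qquad 0\leq j<r.
\]
The right-hand sides are linear combinations of $f$ and $f_x$ with coefficients independent of $f$. Hence $I_{k,t}=\alpha_kf_x+\beta_kf$. The identity $(\rho_kf)_t=(\alpha_kf_x+\beta_kf)_x$ holds for every solution $f$ of the heat equation, which forces $\alpha_k=\nu\rho_k$ and $\beta_k=-\nu\rho_{k,x}$. $\square$

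We now combine this construction with the point symmetries of Eq.~\eqref{bur}. Take $Q_j,P_{ji}\in\mathcal A$ with $Q_j\neq0$, and solutions $h_j$ of the heat equation, for $0\leq j\leq N$ and $0\leq i\leq n$. Put
\begin{subequations}\label{std}
\begin{equation}\label{stda}
Q_j\Psi_j=\sum_{i=0}^nP_{ji}\psi_i+h_j,\qquad H\Psi_j=0,
\end{equation}
\begin{equation}\label{stdb}
v=-2\nu(\ln\Psi_0)_x,\qquad \Phi_j=\Psi_j/\Psi_0,
\end{equation}
\begin{equation}\label{stdc}
T=\frac{\lambda_1t+\lambda_2}{\lambda_3t+\lambda_4},\quad X=\frac{x}{\lambda_3t+\lambda_4}+\lambda_5T+\lambda_6,\quad U=(\lambda_3t+\lambda_4)v-\lambda_3x+\lambda_5,
\end{equation}
\end{subequations}
with $\lambda_1\lambda_4-\lambda_2\lambda_3=1$. If $\{u,\phi_i\}$ solves $\mathcal B_n$, then $\{v,\Phi_j\}$ solves $\mathcal B_N$, and so does $\{U,\Phi_j\}$ in the variables $T,X$.

\section{B\"{a}cklund transformations related to arbitrary finite prolongations}

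We first state which transformations are admitted. A \emph{finite prolongation} of $\mathcal B_n$, or finite-dimensional covering \cite{kv}, adjoins pseudopotentials $w=(w_1,\dots,w_m)$ through
\begin{equation}\label{cov}
w_x=A,\qquad w_t=B,\qquad D_tA=DB.
\end{equation}
There is no loss in adjoining $\psi_0$ first. The coordinates are then $t$, $x$, $\psi_{i,k}=D^k\psi_i$ and $w$, where $m\geq0$ counts the pseudopotentials other than $\psi_0$. A \emph{function} means an analytic function of finitely many coordinates, and $A,B$ are arbitrary functions subject to \eqref{cov}. All statements are local and hold near generic points, so we shrink the connected domain when necessary. A function $\kappa$ with $D\kappa=D_t\kappa=0$ is a \emph{first integral}. It is constant on each solution and plays the role of a B\"{a}cklund parameter.

A \emph{BT from $\mathcal B_n$ to $\mathcal B_N$} is a set of functions $T,X,U,\Phi_1,\dots,\Phi_N$ on a finite prolongation, with $J=D_tT\,DX-DT\,D_tX\neq0$, such that $\{U,\Phi_j\}$ satisfies $\mathcal B_N$ with respect to
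\begin{equation}\label{dXdT}
\partial_X=\frac{(D_tT)D-(DT)D_t}{J},\qquad \partial_T=\frac{(DX)D_t-(D_tX)D}{J}.
\end{equation}
The usual auto-BTs of Eq.~\eqref{bur} are the case $n=N=0$. We call a BT \emph{degenerate} if $U$ is a function of $T$, $X$ and first integrals alone. A degenerate BT returns a member of a fixed family of solutions, whatever the seed.

Our method is to linearize a BT and to represent its linearization by a pseudodifferential operator. This representation, and Lemma 1 below, are adapted from nonlinear control theory, where they appear as transfer functions \cite{hal} and as the integrability of autonomous one-forms \cite{amp}. The recursion in Lemma 2 is the usual one for formal symmetries \cite{mss}.

Let $K$ be the field of quotients of functions, and let $\delta$ be the differential at fixed $t,x$. Let $\Omega$ be the $K$-vector space with basis $\delta\psi_{i,k}$, $\delta w_a$. The operators $D,D_t$ act on $\Omega$ and its exterior powers as derivations commuting with $\delta$. The forms $\theta_i=\delta\psi_i$ generate a free $K[D]$-submodule of codimension $m$, and $D_t\theta_i=\nu D^2\theta_i$.

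For $\eta\in\Omega$, the forms $\eta,D\eta,\dots,D^m\eta$ are linearly dependent modulo this submodule. Hence
\begin{equation}\label{RS}
R\eta=\sum_{i=0}^nS_i\theta_i,\qquad R,S_i\in K[D],\quad R\neq0,\quad {\rm ord}\,R\leq m.
\end{equation}
In the skew field of formal pseudodifferential operators $\sum_{k\leq p}l_kD^k$ over $K$, put
\begin{equation}
L(\eta)=(R^{-1}S_0,\dots,R^{-1}S_n).
\end{equation}
Any two nonzero elements of $K[D]$ have a nonzero common left multiple. Therefore $L(\eta)$ does not depend on the choice of \eqref{RS}, and $L$ is $K[D]$-linear. Applying $D_t$ to \eqref{RS} and using $S_i=RL(\eta)_i$, we obtain
\begin{equation}\label{LDt}
L(D_t\eta)=L(\eta)_t+\nu L(\eta)D^2,
\end{equation}
where the subscript $t$ means that $D_t$ acts on the coefficients.

The kernel $\Omega_0$ of $L$ consists of the forms annihilated by some nonzero element of $K[D]$. This property of a form is not affected by adjoining further pseudopotentials. The space $\Omega_0$ is invariant under $D$ and, by \eqref{LDt}, under $D_t$. It meets the submodule generated by the $\theta_i$ only in zero, so $s=\dim\Omega_0\leq m$.

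\noindent\emph{\textbf{Lemma 1.}} $\Omega_0$ has a basis $\delta\kappa_1,\dots,\delta\kappa_s$, where the $\kappa_a$ are first integrals.

\emph{Proof.} The module $\Omega/\Omega_0$ is finitely generated and torsion free over the principal ideal domain $K[D]$, so it is free \cite{jac}. Let $e_i$ be free generators, and give $D^ke_i\wedge D^le_j$ the weight $k+l$. If this two-form is encoded by the monomial $\xi^k\zeta^l$, then $D$ acts on the terms of highest weight as multiplication by $\xi+\zeta$, which is injective. Thus $D$ raises the highest weight of every nonzero two-form by one. It follows that $\Lambda^2(\Omega/\Omega_0)$ has no nonzero finite-dimensional $D$-invariant subspace.

Let $\eta_1,\dots,\eta_s$ be a basis of $\Omega_0$, with $D\eta_a=\sum_bM_{ab}\eta_b$. Then
\[
D\,\delta\eta_a=\sum_b\delta M_{ab}\wedge\eta_b+\sum_bM_{ab}\,\delta\eta_b.
\]
The images of the $\delta\eta_a$ in $\Lambda^2(\Omega/\Omega_0)$ therefore span a finite-dimensional invariant subspace, and so they vanish. We apply the Frobenius theorem in the finitely many variables involved, with $t,x$ as parameters. It gives a basis $\delta z_1,\dots,\delta z_s$ of $\Omega_0$. By the invariance of $\Omega_0$, both $Dz_a$ and $D_tz_a$ are functions of $t,x,z$. This is a compatible system for $z$, and its $s$ constants of integration $\kappa_a(t,x,z)$ are the required first integrals. $\square$

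Thus $\delta f\in\Omega_0$ exactly when $f$ depends only on $t,x,\kappa$. If $Df=0$, then $\delta f\in\Omega_0$, so $f$ depends only on $t,\kappa$. We write $F$ for the field of all $f\in K$ with $Df=0$, and $C\subset F$ for the field of first integrals.

\noindent\emph{\textbf{Lemma 2.}} Let $\Psi$ be a function with $H\Psi=V\Psi$, where $V\in F[x]$.

(i) If $\delta\Psi\notin\Omega_0$, then $V$ does not depend on $x$.

(ii) If $V=0$, there are $Q\neq0$ and $P_0,\dots,P_n$ in $\mathcal A$, with coefficients in $C$, and a solution $h(t,x,\kappa)$ of the heat equation, such that
\begin{equation}\label{rel}
Q\Psi=\sum_{i=0}^nP_i\psi_i+h.
\end{equation}
Moreover $L(\delta\Psi)_i=Q^{-1}P_i$. If $m=0$, one can take $Q=1$.

\emph{Proof.} Write $L(\delta\Psi)=(L_0,\dots,L_n)$, and let $\mathfrak d$ be the derivation $\mathfrak dZ=Z_t-\nu[D^2,Z]$ on operators. We apply $\delta$ and then $L$ to the equation for $\Psi$. Since $\delta V\in\Omega_0$, Eq.~\eqref{LDt} gives
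\begin{equation}\label{dL}
\mathfrak dL_i=VL_i.
\end{equation}
For $L_i=\sum_kl_kD^k$ this means
\begin{equation}
2\nu Dl_{k-1}=D_tl_k-\nu D^2l_k-Vl_k.
\end{equation}
The leading coefficient therefore lies in $F$, and by downward induction every $l_k$ lies in $F[x]$.

The requirement that $R=\sum_{j=0}^mr_jD^j$ make all $RL_i$ differential operators is a homogeneous linear system for the $r_j$ with coefficients in $F[x]$. By \eqref{RS} it has a nonzero solution over $K$. Hence it has one over $F(x)$ and, after clearing denominators, one in $F[x]$. So
\begin{equation}\label{poly}
RL_i=S_i,\qquad R,S_i\in F[x][D],\quad R\neq0.
\end{equation}

To prove (i), let $\deg$ be the total degree in $x$ and $D$ on $F[x][D]$. It is additive on products. It is not raised by $\mathfrak d$, because $\mathfrak dx=-2\nu D$, $\mathfrak dD=0$ and $\mathfrak dF\subset F$. Choose $i$ with $S_i\neq0$, and suppose that $\deg V>0$. Equations \eqref{dL} and \eqref{poly} give
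\[
(\mathfrak dR+RV)L_i=\mathfrak dS_i,\qquad \deg(\mathfrak dR+RV)=\deg R+\deg V.
\]
Take nonzero $Z_1,Z_2\in F[x][D]$ with $Z_1(\mathfrak dR+RV)=Z_2R$. They exist because we can take a common left multiple in $F(x)[D]$ and clear denominators. Then $\deg Z_2=\deg Z_1+\deg V$ and $Z_1\mathfrak dS_i=Z_2S_i$. Hence $\deg\mathfrak dS_i=\deg S_i+\deg V>\deg S_i$, a contradiction.

To prove (ii), expand the elements of $F[x][D]$ in the basis $G^jD^k$ over $F$. Since $\mathfrak dG=\mathfrak dD=0$, the derivation $\mathfrak d$ simply differentiates the coefficients in $t$. Among the nonzero tuples $(R,S_0,\dots,S_n)$ with $RL_i=S_i$, choose one with the fewest nonzero coefficients, and scale it so that one coefficient equals 1. As $\mathfrak dL_i=0$, the tuple $(\mathfrak dR,\mathfrak dS_0,\dots,\mathfrak dS_n)$ satisfies the same relations. It has fewer nonzero coefficients, so it is zero. Thus all coefficients of the chosen tuple lie in $C$. We rename it $(Q,P_0,\dots,P_n)$, and $Q\neq0$ since otherwise the whole tuple would vanish. If $m=0$, the $L_i$ themselves lie in $F[x][D]$, and $\mathfrak dL_i=0$ allows $Q=1$, $P_i=L_i$.

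Finally, put $h=Q\Psi-\sum_iP_i\psi_i$. The differentials of the coefficients of $Q$ and $P_i$ lie in $\Omega_0$, so $L(\delta h)_i=QL_i-P_i=0$. By Lemma 1, $h=h(t,x,\kappa)$. Also $Hh=0$, because $Q$ and $P_i$ commute with $H$. $\square$

We can now prove that the family of Sec.~II is complete.

\noindent\emph{\textbf{Theorem 3.}} Every nondegenerate BT from $\mathcal B_n$ to $\mathcal B_N$ has the form \eqref{std}, once the potential $\Psi_0$ is adjoined. The $\lambda$'s and the coefficients of $Q_j,P_{ji}$ are first integrals, $h_j=h_j(t,x,\kappa)$, and the $P_{0i}$ are not all zero. The BT determines the fractions $Q_j^{-1}P_{ji}$ up to one common factor in $C$. Conversely, \eqref{std} is a nondegenerate BT whenever some $P_{0i}\neq0$.

\emph{Proof.} We first determine the independent variables. For a function $f$ put $\delta'f=\delta f-f_T\,\delta T-f_X\,\delta X$. Applying $\delta$ to $Df=f_TDT+f_XDX$ gives
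\[
D\,\delta'f=(DT)\,\delta'(f_T)+(DX)\,\delta'(f_X),
\]
and the same holds with $D_t$ in place of $D$. Hence the derivation $\delta'$ commutes with $\partial_T$ and $\partial_X$, and $\Theta=\delta'U$ satisfies
\begin{equation}\label{lin}
\partial_T\Theta+\partial_X(U\Theta)=\nu\partial_X^2\Theta.
\end{equation}

By Lemma 1, $\Theta\in\Omega_0$ means that ${\rm d}U-U_T\,{\rm d}T-U_X\,{\rm d}X$ is a combination of the ${\rm d}\kappa_a$. (Both this form and the ${\rm d}\kappa_a$ vanish on $D$ and $D_t$, so they are determined by their parts at fixed $t,x$.) Since ${\rm d}T,{\rm d}X,{\rm d}\kappa_a$ are independent, this happens exactly when the BT is degenerate. So $L(\Theta)\neq0$. Let $p$ be its order and $l\neq0$ the vector of coefficients of $D^p$.

Under $L$, the operator $D$ raises the order by one and keeps the leading vector. By \eqref{LDt}, $D_t$ raises the order by two and multiplies the leading vector by $\nu$. The terms of order $p+4$ in \eqref{lin} thus give $\nu^3(DT/J)^2l=0$, so $DT=0$. Now $\partial_X=(DX)^{-1}D$, and the terms of order $p+2$ give $\nu l/D_tT=\nu l/(DX)^2$. Therefore
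\begin{equation}
T\in F,\qquad X=ax+b,\qquad a,b\in F,\qquad T_t=a^2.
\end{equation}

Next define $v$ by $U=v/a+X_t/a^2$. Then $\partial_X=a^{-1}D$ and $\partial_T+U\partial_X=a^{-2}(D_t+vD)$. The equations of $\mathcal B_N$ become
\begin{equation}\label{forced}
v_t+vv_x-\nu v_{xx}=-2\nu V_x,\qquad \Phi_{j,t}+v\Phi_{j,x}=\nu\Phi_{j,xx},
\end{equation}
where
\begin{equation}\label{V}
V=\frac{a}{2\nu}\Big[\Big(\frac{a_t}{a^2}\Big)_t\frac{x^2}{2}+\Big(\frac{b_t}{a^2}\Big)_tx\Big].
\end{equation}
By \eqref{forced} we may adjoin one more pseudopotential $\Psi_0\neq0$ through
\begin{equation}\label{Psi0}
\Psi_{0,x}=-\frac{v}{2\nu}\Psi_0,\qquad \Psi_{0,t}=\Big(\frac{v^2}{4\nu}-\frac{v_x}{2}+V\Big)\Psi_0.
\end{equation}
It satisfies $H\Psi_0=V\Psi_0$. Since $\delta T,\delta X,\delta a,\delta X_t\in\Omega_0$, we have
\begin{equation}\label{LTheta}
L(\Theta)=\frac1aL(\delta v)=-\frac{2\nu}{a}D\,\Psi_0^{-1}L(\delta\Psi_0).
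\end{equation}
Thus $\delta\Psi_0\notin\Omega_0$, and Lemma 2(i) shows that both coefficients in \eqref{V} vanish. This gives $1/a=\lambda_3t+\lambda_4$ and $b_t=\lambda_5T_t$ with $\lambda_3,\lambda_4,\lambda_5\in C$. Integrating these relations and $T_t=a^2$, we obtain \eqref{stdc}.

Now $V=0$, so $\Psi_0$ and $\Psi_j=\Phi_j\Psi_0$ all solve the heat equation. Lemma 2(ii) gives \eqref{stda}, with $Q_j^{-1}P_{ji}=L(\delta\Psi_j)_i$. Some $P_{0i}$ is nonzero because $\delta\Psi_0\notin\Omega_0$. The BT determines $v$, and \eqref{Psi0} determines $\Psi_0$ up to a factor in $C$. This proves the statement about the fractions.

Conversely, by Theorem 2, Eq.~\eqref{std} is a BT on the prolongation whose pseudopotentials are the $I_k$ of \eqref{quad}. By \eqref{LTheta} it is nondegenerate when some $P_{0i}\neq0$. $\square$

The operator $Q$ in \eqref{rel} need not have the least possible order, but the exact number of integrations can be read off from the fractions $L_i=Q^{-1}P_i$. Let $R$ be the monic operator of least order $r$ for which all $S_i=RL_i$ are differential. It is unique, so its coefficients lie in $F(x)$ by the argument that led to \eqref{poly}. Then $R\Psi-\sum_iS_i\psi_i$ is a function of $t,x,\kappa$. By minimality, $\delta\Psi,\dots,D^{r-1}\delta\Psi$ are independent modulo the $\delta\psi_{i,k}$ and the $\delta\kappa_a$. Hence, for fixed $\psi_i$ and $\kappa$, the function $\Psi$ depends on exactly $r$ constants of integration, and $m\geq r$.

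A \emph{nonlocal symmetry} of Eq.~\eqref{bur}, called a shadow in the theory of coverings, is a function $\sigma$ on a finite prolongation of $\mathcal B_n$ with $\sigma_t+(u\sigma)_x=\nu\sigma_{xx}$. These are classified in the same way.

\noindent\emph{\textbf{Theorem 4.}} After one potential is adjoined, every nonlocal symmetry has the form $\sigma=(\Psi/\psi_0)_x$, where $H\Psi=0$ and $\Psi$ obeys a relation \eqref{rel}. Conversely, every such expression is a nonlocal symmetry.

\emph{Proof.} Adjoin $\chi$ through $\chi_x=\sigma$, $\chi_t=\nu\sigma_x-u\sigma$. Then $\chi_t+u\chi_x=\nu\chi_{xx}$, so $\Psi=\chi\psi_0$ solves the heat equation and Lemma 2(ii) applies. Conversely, $\Psi$ is realized on a finite prolongation by Theorem 2. The function $\chi=\Psi/\psi_0$ satisfies the equation just written, whose $x$-derivative is the equation for $\sigma$. $\square$

The residual symmetries of Ref.~\cite{lyr} have $Q=1$, $h=0$ and constant $P_i$. The local symmetries of Ref.~\cite{pbp} have $n=0$, $Q=1$ and $h=0$.

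We call a BT \emph{local} if it involves only $t$, $x$ and the derivatives of $u,\phi_i$, with no pseudopotential, not even $\psi_0$. The transformation \eqref{fin} is of this kind.

\noindent\emph{\textbf{Theorem 5.}} The nondegenerate local BTs from $\mathcal B_n$ to $\mathcal B_N$ are exactly those given by \eqref{stdc} with constant $\lambda$'s and
\begin{equation}\label{locBT}
v=u-2\nu(\ln\Delta_0)_x,\qquad \Phi_j=\frac{\Delta_j}{\Delta_0},\qquad \Delta_j=\sum_{i=0}^n\hat P_{ji}\phi_i,
\end{equation}
where $P_{ji}\in\mathcal A$ and $\Delta_0\neq0$. For $N=n$, $T=t$ and $X=x$, those having a local inverse form a group isomorphic to $GL_{n+1}(\mathcal A)$ modulo nonzero constants.

\emph{Proof.} For $m=0$ we have $\Omega_0=0$, so the $\lambda$'s in Theorem 3 are constants. Adjoin $\Psi_0$ as in \eqref{Psi0}, and suppose that no nonconstant first integral appears. In \eqref{stda} with $j=0$, the left side is then the coordinate $\Psi_0$ times a function of $t,x,\psi_{i,k}$, while the right side does not contain $\Psi_0$. Both sides must vanish, so all $P_{0i}=0$, contrary to Theorem 3.

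Hence there is a nonconstant first integral $\kappa$, and it depends on $\Psi_0$. Solving $\kappa={\rm const}$ gives a solution $\Psi_0$ of \eqref{Psi0} that is a function of $t,x,\psi_{i,k}$. Lemma 2(ii) with $m=0$ now gives $\Psi_j=\Phi_j\Psi_0=\sum_iP_{ji}\psi_i+h_j(t,x)$.

The operator $E=\sum\psi_{i,k}\,\partial/\partial\psi_{i,k}$ commutes with $D$ and annihilates $v$ and $\Phi_j$. Therefore $E\Psi_0/\Psi_0=1-h_0/\Psi_0$ is annihilated by $D$ and depends on $t$ only. Since $\Psi_0$ depends on the $\psi_{i,k}$, we get $h_0=0$. Then $E\Psi_j=\Phi_jE\Psi_0=\Psi_j$ gives $h_j=0$, and \eqref{locBT} follows. The converse is a case of Theorem 3.

For $T=t$ and $X=x$, composition corresponds to multiplication of the matrices $(P_{ji})$. The identity is obtained exactly when $\Psi_j=\mu\psi_j$ for all $j$ with $D\mu=0$, that is, when the matrix is a nonzero constant multiple of the unit matrix. An inverse is necessarily nondegenerate, so it also has the form \eqref{locBT}. This proves the last statement. $\square$

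As an example, take $n=N=0$, $Q=G$, $P_0=D$ and $h=0$, with no point transformation. Since $G\Psi=(x-tU)\Psi$, the relation $G\Psi=D\psi_0$ implies
\begin{equation}
U-2\nu\frac{1-tU_x}{x-tU}=u-2\nu\frac{u_x}{u}.
\end{equation}
Let the seed be the kink
\begin{equation}
u=-\frac{2\nu k\,e^{\xi}}{1+e^{\xi}},\qquad \psi_0=1+e^\xi,\qquad \xi=kx+\nu k^2t.
\end{equation}
For $t>0$ put
\begin{equation}
y_1=t^{-1/2}e^{-x^2/(4\nu t)},\qquad Y(t,x)=\frac{e^{-x^2/(4\nu t)}}{2\nu t}\int_0^xe^{z^2/(4\nu t)}\,{\rm d}z.
\end{equation}
Then $Gy_1=Hy_1=0$ and $GY=1$. Also $HY=0$, since $HY$ lies in the kernel of $G$ and is odd in $x$. The transformed solutions are
\begin{equation}
U=-2\nu\,\partial_x\ln\big[k\,e^{\xi}\,Y(t,x+2\nu kt)+c\,y_1\big],
\end{equation}
with an arbitrary constant $c$.

\section{Conclusion and discussion}

We have determined all nondegenerate analytic BTs of the Burgers equation and of its prolonged systems that involve finitely many pseudopotentials, together with all nonlocal symmetries in such prolongations. Up to a point symmetry and an inhomogeneous term, a BT is described by fractions $Q^{-1}P$ of elements of the Weyl algebra. Pseudopotentials obeying nonlinear equations give nothing beyond the quadratures \eqref{quad}. The functions $-2\nu(\ln\psi_i)_x$ are $n+1$ independent solutions of Eq.~\eqref{bur}, so Theorem 3 also covers all superposition formulas of this type for finitely many solutions.

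In the group of Theorem 5, the $n^{th}$ BTs of Ref.~\cite{lyr} are the matrices that differ from the unit matrix by constants in the first row, off the diagonal. They form an abelian subgroup, which accounts for the permutability noted there. General BTs do not commute. For instance, $DG=GD+1$ is not a constant multiple of $GD$.

The classification is local and uses analyticity. It does not cover transformations that need infinitely many pseudopotentials besides the $\phi_i$, so it does not restrict the general operators on initial data considered in Ref.~\cite{anco}. Lemma 1 uses little more than the evolutionary form of the equations, whereas Lemma 2 relies on the linearization. It would be interesting to find a counterpart of Lemma 2 for equations such as the Korteweg--de Vries equation.

\end{document}
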